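# A Complete Calculus of Self-stabilising Computational Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computational fields allow a network of devices to be programmed as a whole. A field program is predictable when it is *strongly self-stabilising*: from any state, the network reaches one stable configuration, fixed by topology and sensors alone. The known calculi give sufficient conditions for this property and leave open which behaviours admit it. We settle the question for networks in which every link lies on a cycle, a class that contains all bidirectional networks. Devices are anonymous, asynchronous and ignorant of the network size $n$. We present a recursive calculus that communicates only by neighbour observation and hop-count gradients. On bidirectional networks all its terminating programs self-stabilise, and on directed ones a single condition on branching is needed. The calculus is complete: it expresses the limit of every strongly self-stabilising protocol. These limits are exactly the computable behaviours that respect the symmetry of anonymous devices, and each can be reached in $O(n^3\log n)$ rounds, however corrupted the initial state. On arbitrary directed networks the outputs can still be stabilised, but a stable configuration is in general impossible.

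## 1. Introduction

A *computational field* assigns a value to each device of a network and is maintained by repeated exchanges between neighbours. The standard example is the *gradient*, which holds the distance from the nearest source. Fields are composed to obtain routing structures, partitions and summaries of sensor data, so their designer needs to know what a local program will do globally.

Damiani and Viroli [DV15] proposed *strong self-stabilisation* as the answer. Whatever has happened before, the network must reach a stable configuration that depends only on the current environment. They proved this for a calculus whose values spread through monotone, strictly progressive functions over an order without infinite ascending chains. Their calculus has no recursion and no domain restriction. They asked how to lift these limitations, how to cover aggregation, and what can be said about performance and expressiveness. Later work enlarged the fragment, again through sufficient conditions [VAB+18, ABD+20]. Two questions remained: which behaviours can be made strongly self-stabilising at all, and can one language express them all?

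In this paper we answer both questions for *recurrent* networks, those in which every link lies on a directed cycle. There are three results.

- **Soundness.** We give a calculus with recursion, domain restriction and arbitrary aggregation of neighbours' values. Terminating programs strongly self-stabilise, provided gradients are taken on recurrent domains. On bidirectional networks this proviso always holds. No order on values is needed (Theorem 5.1).
- **Completeness.** The calculus expresses the limit of every strongly self-stabilising protocol. These limits are exactly the behaviours that a fault-free synchronous network can compute and then fall silent. Each is attained in $O(n^3\log n)$ rounds from every configuration (Theorem 6.2).
- **Sharpness.** On arbitrary directed networks every computable behaviour that respects anonymity can be obtained if some counters are allowed to run forever (Theorem 6.3). They cannot in general be stopped (Proposition 7.1).

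Universal stabilisation of *outputs* in anonymous networks is due to Boldi and Vigna [BV97, BV02a]. What is new here is a language for it, and the guarantee that the *entire state* becomes constant and retains no trace of the past. This is the difficult part, because the usual aids to recovery, such as clocks and estimates of the network size, must themselves be erased without restarting the computation. Our main tool is a gradient that does this on one-way links. It builds on the power-supply idea of Afek and Bremler [AB98].

Section 2 introduces the constructs through examples and Section 3 formalises them. Section 4 builds the gradient. Sections 5 and 6 establish soundness and completeness, and Section 7 shows what cannot be improved. Section 8 discusses related work and Section 9 concludes. The appendices contain the proofs.

## 2. Computational Fields

### 2.1. Basic Ingredients

*Values* range over an effectively presented countable set that contains the booleans, the rationals and $\infty$, and is closed under finite tuples and finite multisets. We write multisets as $\{\!\{\cdots\}\!\}$ and their union as $+$. The syntax is:

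```
e ::= x | b(e1,...,ek) | f(e1,...,ek) | nbr{e} | dist{e} | if (e) {e} {e}
D ::= def f(x1,...,xk) is e
```

A built-in `b` is any total computable function on values, and constants are nullary built-ins. Built-ins return `false` on ill-shaped arguments, so no types are needed. A program is a finite set of definitions, which may be recursive. Its entry point `main(s)` receives the device's sensor value. We use `let` as an abbreviation for a call to an auxiliary function.

The expression `nbr{e}` gives the multiset of the neighbours' values of `e`. The expression `dist{e}` gives the number of hops from the nearest device where `e` is true, or $\infty$ if there is none. The conditional performs *domain restriction*: each branch is evaluated only by the devices that take it, in isolation from the others.

### 2.2. Examples

**Example 2.1 (Avoiding obstacles).** The expression `if (obstacle) {∞} {dist{source}}` computes distances along routes that avoid obstacles. A device cut off from all sources obtains $\infty$, although no bound on distances is given.

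**Example 2.2 (Spreading over any total order).** Let $h$ be monotone in its first argument, with $h(x,a)\ge x$. Let `relax(v,a,M)` be the least of $v$ and the values $h(x,a)$ for $x\in M$. Define

```
def spread(v, a, y) is
  let z = relax(v, a, nbr{y}) in
  if (dist{z ≠ y} = ∞) { y } { spread(v, a, z) }
```

Start from `spread(v,a,v)` on a strongly connected network of $n$ devices. All devices take the same branch. The $j$-th iterate is the least value carried to a device along a walk of at most $j$ links. Deleting a cycle from a walk does not increase that value, so the recursion stops within $n$ calls.

The result solves the fixpoint equation of the spreading construct of [DV15], but neither strict progress nor a chain condition is required. For instance, $h(x,a)=x$ gives the global minimum. Written as a spreading, this is the standard example of a program that does not self-stabilise [DV15].

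## 3. The Calculus

### 3.1. Network Evolution and the Self-stabilisation Property

A *network* $E=(I,\tau,\sigma)$ consists of a finite nonempty set $I$ of devices, a set $\tau(\iota)\subseteq I$ of *neighbours* read by each device $\iota$, and a sensor value $\sigma(\iota)$. We write $n=|I|$. There is a *link* $w\to\iota$ when $w\in\tau(\iota)$. A subset $\Delta\subseteq I$ induces a network $E[\Delta]$ with neighbour sets $\tau(\iota)\cap\Delta$.

A network is *bidirectional* if the reverse of every link is a link. It is *recurrent* if every link lies on a directed cycle, that is, if it is a disjoint union of strongly connected networks. Every network induced in a bidirectional network is recurrent.

A *protocol* consists of a decidable set of states and two total computable functions: a transition function $\delta$ and a map from states to outputs. A *configuration* $F$ assigns a state to each device. In a *step*, a nonempty set of devices *fire*, each replacing its state with

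$$\delta\big(\sigma(\iota),\,F(\iota),\,\{\!\{F(w):w\in\tau(\iota)\}\!\}\big),$$

where $F$ is the configuration before the step. We use the following notions.

- **Evolution.** An evolution is a sequence of steps. It is *sequential* if one device fires in each step, and *fair* if every device fires infinitely often.
- **Round.** A round is a stretch of steps in which every device fires. A property holds *after $T$ rounds* if it holds at the end of $T$ consecutive rounds and at all later times.
- **Stability.** A configuration is stable if no step changes it.
- **Strong self-stabilisation.** A protocol strongly self-stabilises on $E$ if there is a stable configuration $F_E$ that every fair sequential evolution reaches, from every configuration. Then $F_E$ is the only stable configuration. The protocol does so *within $T$ rounds* if every evolution, sequential or not, is at $F_E$ after $T$ rounds.
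- **Behaviour.** A behaviour $\varphi$ on a class of networks assigns a value $\varphi(E,\iota)$ to each device of each network in the class. It is the *limit* of a protocol if the protocol strongly self-stabilises on each such $E$ and $F_E$ has these outputs.

Since the initial configuration is arbitrary, any earlier history of faults and environment changes is covered. Our negative results assume only the sequential form of the property. Our positive results establish the form with a round bound.

### 3.2. Global Semantics

A *field* on $\Delta\subseteq I$ is a map from $\Delta$ to values. The judgement $\Delta;\Gamma\vdash e\Downarrow\Phi$ says that $e$ yields the field $\Phi$ on $\Delta$, when $\Gamma$ binds its variables to fields on $\Delta$. If $\Delta$ is empty, the result is the empty field and there are no premises.

Otherwise, the *operands* of $e$ are evaluated first on $\Delta$, giving $\Phi_1,\dots,\Phi_k$. The operands are the arguments of a function, the expression inside `nbr` or `dist`, or the guard of `if`. The result is then as follows.

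| Expression | Result at $\iota\in\Delta$ |
|---|---|
| `x` | $\Gamma(x)(\iota)$ |
| `b(e1,...,ek)` | $b(\Phi_1(\iota),\dots,\Phi_k(\iota))$ |
| `f(e1,...,ek)` | the result of the body of `f` on $\Delta$, with its parameters bound to $\Phi_1,\dots,\Phi_k$ |
| `nbr{e1}` | $\{\!\{\Phi_1(w):w\in\tau(\iota)\cap\Delta\}\!\}$ |
| `dist{e1}` | the length of a shortest path in $E[\Delta]$ from a device where $\Phi_1$ is true to $\iota$, or $\infty$ if there is none |
| `if (e1){e2}{e3}` | the result of `e2` on the set $\Delta_2$ where $\Phi_1$ is true, or of `e3` on $\Delta_3=\Delta\setminus\Delta_2$, according to which contains $\iota$ |

A program *terminates* on $E$ if the body of `main` has a finite derivation on $I$, with `s` bound to $\sigma$. This derivation is unique. Its *size* is the number of rule instances with nonempty domain.

**Definition 3.1 (Admissibility).** A derivation is *admissible* if $E[\Delta]$ is recurrent whenever `dist` is evaluated on a nonempty domain $\Delta$.

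On bidirectional networks every derivation is admissible. On recurrent networks it suffices that each guard be constant on each strongly connected component, as in Example 2.2.

### 3.3. Device Computation

Following [DV15], the state of a device is a *value-tree* $\theta::=\bullet\mid v\langle\theta_1,\dots,\theta_k\rangle$, where $\bullet$ means "not evaluated". We write $\rho(\theta)$ for the root value. We write $\pi_i\theta$ for the $i$-th subtree, or $\bullet$ if there is none, and apply $\pi_i$ elementwise to multisets.

The implementation is parametric in a *gradient protocol*, supplied in Section 4. Its sensor says whether the device is a source, and its output $d(q)$ in state $q$ is a distance estimate. It has a *blank* state, and a blank neighbour has no effect on a firing.

The function $\mathit{eval}(e,\gamma,\theta,\Theta)$ takes local variable bindings $\gamma$, the device's old tree $\theta$ and the multiset $\Theta$ of its neighbours' trees. For each operand $e_i$ it first computes $\theta_i=\mathit{eval}(e_i,\gamma,\pi_i\theta,\pi_i\Theta)$ and $v_i=\rho(\theta_i)$. It then returns the following tree.

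| Expression | New tree |
|---|---|
| `x` | $\gamma(x)\langle\rangle$ |
| `b(...)` | $b(v_1,\dots,v_k)\langle\theta_1,\dots,\theta_k\rangle$ |
| `f(...)`, if $\theta=\bullet$ | $\mathtt{false}\langle\theta_1,\dots,\theta_k\rangle$ |
| `f(...)`, if $\theta\ne\bullet$ | $\rho(\eta)\langle\theta_1,\dots,\theta_k,\eta\rangle$, where $\eta=\mathit{eval}(\text{body of }\mathtt f,\ \bar x\mapsto\bar v,\ \pi_{k+1}\theta,\ \pi_{k+1}\Theta)$ |
| `nbr{e1}` | $\{\!\{\rho(\eta):\eta\in\pi_1\Theta,\ \eta\ne\bullet\}\!\}\langle\theta_1\rangle$ |
| `dist{e1}` | $d(q)\langle\theta_1,q\langle\rangle\rangle$, with $q$ as below |
| `if`, if $v_1$ is true | $\rho(\eta)\langle\theta_1,\eta,\bullet\rangle$, where $\eta=\mathit{eval}(e_2,\gamma,\pi_2\theta,\pi_2\Theta)$ |
| `if`, otherwise | $\rho(\eta)\langle\theta_1,\bullet,\eta\rangle$, where $\eta=\mathit{eval}(e_3,\gamma,\pi_3\theta,\pi_3\Theta)$ |

For `dist`, the state $q$ results from one firing of the gradient protocol. The device is a source if $v_1$ is true. Its old state is the root of $\pi_2\theta$, and its neighbours' states are the roots of $\pi_2\Theta$. Missing or ill-formed states are read as blank.

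A call met for the first time is not unfolded. Hence $\mathit{eval}$ always terminates, even on corrupted trees, by induction on the height of $\theta$ and then on $e$. The same induction shows that **adding copies of $\bullet$ to $\Theta$ has no effect**.

The *compiled protocol* of a program applies $\mathit{eval}$ to the body of `main` and outputs the root of the tree (`false` for $\bullet$).

## 4. A Strongly Self-stabilising Gradient

The rule "one plus the least neighbouring estimate" fails when there is no source, because estimates then increase forever around cycles. To prevent this, a device will acquire an estimate only after seeing a *stamp* increase, and only sources will create stamps.

**Definition 4.1 (Pulsed gradient).** A state is a triple $(r,p,s)$ with a *rank* $r\in\mathbb N\cup\{\infty\}$, a *stamp* $p\in\mathbb N\cup\{\bot\}$ and a *status* $s\in\{\mathsf{off},\mathsf{held},\mathsf{live}\}$. We require $r<\infty$ if $s\ne\mathsf{off}$, and $p\ne\bot$ if $s=\mathsf{live}$.

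A device is *attached* if $s\ne\mathsf{off}$. Its *estimate* $d$ is $r$ if it is attached and $\infty$ otherwise. The blank state is $(\infty,\bot,\mathsf{off})$.

When a source fires, it either *emits*, moving to $(0,p+1,\mathsf{live})$ with $\bot+1=0$, or it moves to $(0,\bot,\mathsf{held})$. Any other device moves to $(r',p',s')$ as follows.

1. $r'=1+\min\{d(w):w\in\tau(\iota)\}$, with $\min\emptyset=\infty$. The attached neighbours with estimate $r'-1$ are the device's *parents*.
2. $p'$ is the largest stamp of a live parent, or $\bot$ if there is none.
3. $s'=\mathsf{live}$ if $r'=r$, neither $p$ nor $p'$ is $\bot$, and either $p'>p$, or $p'=p$ and $s=\mathsf{live}$.
4. Failing that, $s'=\mathsf{held}$ if $r'\le d<\infty$, and $s'=\mathsf{off}$ otherwise.

Used on its own, the pulsed gradient lets sources emit at every firing, so it never becomes stable. A source needs to know whether some device is still waiting to attach. This is another reachability problem, and we solve it with a second copy of the same protocol. The second copy needs no stopping signal, because its sources disappear when the first copy succeeds.

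**Definition 4.2 (Quiet gradient).** Each device runs two pulsed gradients, $G$ and $H$, and outputs the estimate of $G$. A device is *hungry* if in $G$ it is off and has finite rank.

- The sources of $G$ are the actual sources. Such a source emits exactly when it is attached in $H$.
- The sources of $H$ are the hungry devices. They always emit.

Both conditions refer to the device's state before the firing. The blank state is blank in both copies.

Let $D(\iota)$ be the true distance from the sources to $\iota$.

**Theorem 4.3 (Gradient self-stabilisation).**

1. *On any network, if the sources always emit, then after $6n^2$ rounds of the pulsed gradient every device with $D<\infty$ is live with rank $D$, and all other devices are blank.*
2. *On recurrent networks the quiet gradient strongly self-stabilises within $13n^3$ rounds. In its stable configuration $H$ is blank, and $G$ is $(D,\bot,\mathsf{held})$ where $D<\infty$ and blank elsewhere.*

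*Proof.* See Appendix A. ∎

In outline, estimates up to $n$ soon become reliable, and the estimate $n$ itself then falls out of use. This separates the larger, spurious estimates from the sources. Each new rank that a spurious live estimate reaches uses up the smallest stamp available to it. There are at most $n$ such stamps, so spurious estimates vanish in $O(n)$ rounds, however large they are. From then on the attached set only grows, and $H$ forces it to grow until it is complete.

## 5. Programs that Terminate Self-stabilise

**Theorem 5.1 (Soundness).** *Suppose a program terminates on $E$ with result $\Phi$, by a derivation of size $a$ that contains $g$ instances of `dist`.*

1. *If the derivation is admissible, the protocol compiled with the quiet gradient strongly self-stabilises on $E$ within $2a+13gn^3$ rounds, with outputs $\Phi$.*
2. *In any case, the protocol compiled with the pulsed gradient has outputs $\Phi$ after $2a+6gn^2$ rounds, from every configuration. Apart from stamps, its states are then constant and determined by $E$.*

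*Proof.* See Appendix B. ∎

On bidirectional networks, termination under the global semantics is thus the programmer's only obligation. That semantics mentions neither schedules nor faults. The devices do not need to know $a$, $g$ or $n$.

## 6. The Calculus Expresses Every Self-stabilising Behaviour

### 6.1. Auxiliary Definitions

We use the classical description of what an anonymous device can learn [YK96, BV02b]. A *shape* is a finite set of nodes with a distinguished root, where each node $b$ has a label $\sigma(b)$ and a finite multiset $\tau(b)$ of neighbours. A network with a chosen device is a shape. The *views* of a node are

$$V_0(b)=\sigma(b),\qquad V_{k+1}(b)=\big(\sigma(b),\{\!\{V_k(c):c\in\tau(b)\}\!\}\big).$$

Nodes are *equivalent* if their views agree at every depth, and shapes are equivalent if their roots are. A behaviour is *view-invariant* if it gives the same value to equivalent devices, whether in the same network or in different ones.

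Each shape has a computable canonical equivalent, its *code* (Lemma C.1). We write $\kappa(\iota)$ for the code of a device. Three built-ins act on codes.

- `node(v,M)` is the code of the shape with a new root labelled $v$, whose neighbours are the roots of disjoint copies of the codes in $M$.
- `fold(k,y)` is a code with the fewest nodes among those that have the same depth-$k$ view as $y$ and use only labels and neighbour counts occurring in $y$. Ties are broken in a fixed order. The search is finite because $y$ is itself a candidate.
- `done(M)` is the multiset of the values $y$ with $(\mathtt{true},y)\in M$.

### 6.2. A Universal Program

The following program guesses the code from a view of depth $k$ and checks the guess against the neighbours' guesses. It doubles $k$ if the check fails anywhere upstream. The parameter `m` holds the codes of neighbours that have already finished.

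```
def grow(j, s, m) is
  if (j = 0) { node(s, ∅) } { node(s, m + nbr{grow(j-1, s, m)}) }

def learn(k, s, m) is
  let y  = fold(k, grow(k, s, m)) in
  let ok = (dist{y ≠ node(s, m + nbr{y})} = ∞) in
  let m' = m + done(nbr{(ok, y)}) in
  if (ok) { y } { learn(2k, s, m') }
```

**Lemma 6.1 (Universal program).** *On every network, `learn(1,s,∅)` terminates with result $\kappa$. Its derivation has size $O(n)$ and contains at most $\log_2 n+3$ instances of `dist`. On recurrent networks it is admissible.*

### 6.3. The Characterisation

**Theorem 6.2 (Completeness).** *For a behaviour $\varphi$ on recurrent networks, the following are equivalent.*

1. *Some protocol computes $\varphi$ without faults or asynchrony: when all devices start in one prescribed state and fire at every step, it reaches a stable configuration with outputs $\varphi$.*
2. *$\varphi$ is the limit of a strongly self-stabilising protocol.*
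3. *$\varphi$ is computable and view-invariant.*
4. *Some program of the calculus has, on every recurrent network, an admissible derivation with result $\varphi$.*
5. *$\varphi$ is the limit of a protocol that strongly self-stabilises within $O(n^3\log n)$ rounds.*

**Theorem 6.3 (Completeness for outputs on arbitrary networks).** *A behaviour on all networks is computable and view-invariant if and only if, for some protocol and some computable $T$, the outputs equal that behaviour after $T(n)$ rounds from every configuration. The protocol can be taken to be a compiled program, with $T(n)=O(n^2\log n)$.*

*Proof of Lemma 6.1 and Theorems 6.2 and 6.3.* See Appendix C. ∎

If the sensors supply distinct identifiers, the code of a device in a recurrent network is its whole component. Theorem 6.2 then covers every computable function of the labelled component.

## 7. On the Limits of Strong Self-stabilisation

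The quiet gradient relies on recurrence, on a device's memory of its own state, and on infinitely many states. None of these can be dropped. Let *reachability* be the behaviour that is true at $\iota$ exactly when $D(\iota)<\infty$.

**Proposition 7.1 (Necessity of the assumptions).** *Reachability is not the limit of any protocol that*

1. *strongly self-stabilises on all directed rings and all directed paths; or*
2. *strongly self-stabilises on all directed rings and ignores the device's own state; or*
3. *strongly self-stabilises on all directed rings and has finitely many states.*

*Proof.* See Appendix D. ∎

By part (1), no weakening of the conditions of [DV15] can provide reachability while keeping strong self-stabilisation on all networks. The upper bound on values imposed there reflects a real obstruction.

**Remark 7.2 (On decidable conditions).** No decidable type system can be both sound and complete. Suppose $P_0,P_1,\dots$ is a computable list of protocols that strongly self-stabilise on recurrent networks. At a device with sensor $i\in\mathbb N$, let $\varphi$ differ from the limit of $P_i$ on an isolated device with that sensor. Elsewhere let $\varphi$ be false. This behaviour is computable and view-invariant, but it is the limit of no $P_i$. In our calculus the undecidable obligations are the termination of recursion and the totality of built-ins.

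## 8. Related Work and Discussion

### 8.1. Calculi of computational fields

The self-stabilisation property and the value-tree semantics come from [DV15]. The larger fragments of [VAB+18, ABD+20] and the fixpoint calculus of [LLM17] give sufficient conditions for convergence. The universality theorem of [ABDV18] concerns space-time computations in general, with no guarantee of stabilisation. We know of no earlier calculus proved both sound and complete for strong self-stabilisation of anonymous networks.

### 8.2. Universal self-stabilisation

Boldi and Vigna give universal protocols for anonymous networks that use no additional knowledge. They include a synchronous one with optimal time and a finite-state variant [BV02a], and an asynchronous one [BV97]. To our knowledge these stabilise outputs without guaranteeing a unique stable configuration. Theorem 6.3 should be read as a linguistic counterpart of their results. Views and codes are taken from this tradition [YK96, Nor95, BV02b]. Di Luna and Viglietta [DLV24] treat synchronous dynamic networks, with one universal algorithm that is self-stabilising and another that is finite-state.

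Storing and recomputing a whole computation is the idea of the rollback compiler [AV91], and our soundness proof uses hierarchical composition [GH91]. Devismes, Ilcinkas, Johnen and Mazoit [DIJM23] turn terminating synchronous algorithms into silent asynchronous ones on anonymous bidirectional networks. Their transformer is considerably faster than ours and needs no time bound in its lazy mode. However, the length of the history it finally stores depends on the initial state, so its stable configuration is not unique. For networks with identifiers, general silent constructions from locally checkable certificates are given in [BFP14].

### 8.3. Gradients of unknown range

On bidirectional networks, silent algorithms detect the absence of a source in $O(n)$ rounds [DDL17, DIJ17]. They send feedback against the direction of propagation, which one-way links do not allow. Afek and Bremler [AB98] handle one-way links in identified networks by making growth consume messages supplied by a genuine source.

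Our stamps adapt that idea to anonymous devices that may miss intermediate states. The second gradient, which switches off the supply and then erases itself, appears to be new. Parzych and Daymude [PD26] detect the presence and absence of signals in synchronous dynamic networks, starting from initialised states. Part (3) of Proposition 7.1 is the usual pumping argument for silent protocols [DGS99].

## 9. Conclusions and Future Work

On recurrent networks, strong self-stabilisation costs nothing in expressiveness. Neighbour observation and one gradient, combined by recursion, give every behaviour that a fault-free anonymous network can compute and then fall silent.

Several questions remain. The bound $O(n^3\log n)$ is far from the trivial $\Omega(n)$, and a faster gradient would improve it directly. We have counted rounds, not local computation, and stamps may grow large before they are erased. As in [DV15], a firing reads the current states of its neighbours, so delayed messages need a separate analysis. Finally, on networks that are not recurrent we have characterised the stabilisation of outputs, but have only shown that strong self-stabilisation is more restrictive.

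## Appendix A. Proof of Theorem 4.3

The two lemmas concern a finite or infinite evolution of the pulsed gradient during which the set of sources is fixed. The network and the initial configuration are arbitrary.

**Lemma A.1 (Settling).** *Whatever the pattern of emissions, the following hold after $5n$ rounds.*

- **(S1)** *No estimate ever increases.*
- **(S2)** *Sources have estimate $0$, and every other attached device has a neighbour with a smaller estimate. In particular, $d\ge D$.*

*Proof.* Call a device *low* if $d\le n$ and *high* if $n<d<\infty$.

*Step 1: small estimates are permanent.* We show by induction on $j$ that the following holds after $j+1$ rounds. A device with $d\le j$ never increases its estimate, and it is a source or has a neighbour with a smaller estimate.

After one round the devices with $d=0$ are exactly the sources, which gives the case $j=0$. Now suppose a non-source $\iota$ fires after round $j+1$ and obtains an estimate at most $j+1$. It has a parent $w$ with $d(w)\le j$, and by induction $d(w)$ never increases. So $d(w)<d(\iota)$ until the next firing of $\iota$, which computes $r'\le d(w)+1\le d(\iota)$. Thus $\iota$ stays attached, its estimate does not increase, and the argument repeats. Every device fires in round $j+2$, which completes the induction.

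In particular, after $n+1$ rounds low devices stay low and satisfy (S1) and (S2).

*Step 2: the estimate $n$ disappears.* At the end of round $n+1$, give each low non-source a *tutor*, namely a neighbour with a smaller estimate. When a device becomes low later, take as its tutor a parent at that firing, which is already low. The tutors form a forest rooted at the sources, of depth at most $n-1$.

We claim that after $j$ further rounds every low device of depth $j$ has $d\le j$. This is clear for $j=0$. After $j+1$ further rounds, consider the most recent firing of a low device of depth $j+1$. It took place after the first $j$ of these rounds, at a time when the tutor was low. By induction the tutor's estimate was at most $j$, so the firing gave $r'\le j+1$.

Hence, from the end of round $2n$, which we call time $t_0$, no device has estimate $n$.

*Step 3: live high devices disappear.* For $x\ge n$, let $L_x$ be the set of stamps held by live devices of rank $x$ at any time from $t_0$ on. By Step 2, $L_n=\emptyset$. For $x>n$, let $K_x$ be the set of stamps other than $\bot$ held at time $t_0$ by devices of rank $x$, whatever their status. Then $\sum_x|K_x|\le n$.

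From $t_0$ on, a stamp other than $\bot$ held at rank $x>n$ was either present at $t_0$ or copied from a live parent. It therefore lies in $K_x\cup L_{x-1}$. In particular,

$$L_x\subseteq K_x\cup L_{x-1},$$

and all these sets are finite.

Suppose $K_x=\emptyset$ and $L_{x-1}\ne\emptyset$, and let $c=\min L_{x-1}$. We claim that $c\notin L_x$. Otherwise, consider the first time a device is live with rank $x$ and stamp $c$. Since $K_x$ is empty, this results from a firing after $t_0$. By rule 3 the device had rank $x$ before that firing, and one of two things held:

- it had a stamp smaller than $c$, which is impossible because that stamp lies in $L_{x-1}$; or
- it was already live with stamp $c$, which contradicts the choice of time.

So $|L_x|\le|L_{x-1}|+|K_x|$ always, and $|L_x|\le|L_{x-1}|-1$ whenever $K_x=\emptyset$ and $L_x\ne\emptyset$. The total increase is at most $n$, so at most $n$ ranks are of the latter kind. At most $n$ ranks have $K_x\ne\emptyset$. Hence $L_x$ is nonempty for at most $2n$ ranks $x>n$.

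A firing that leaves a device live and high requires a live parent whose rank is one less. That parent is high, since the estimate $n$ does not occur. Thus the least rank of a live high device never decreases, and it strictly increases in each round. Once there are no such devices, none can appear. After $2n$ further rounds there are none.

*Step 4: all high devices disappear.* Now a firing that leaves a device high must use rule 4, so the device was high already. Its parents are high too. Let $\mu$ be the least high estimate at the start of a round. Every firing in that round with a high result has $r'\ge\mu+1$. A device with estimate $\mu$ cannot meet both this bound and the condition $r'\le d$, so it ceases to be high when it fires. Each round therefore removes a high device, and $n$ rounds remove them all.

The total is $5n$ rounds. All attached devices are then low, and Step 1 gives (S1) and (S2). Following neighbours with smaller estimates leads back to a source, so $d\ge D$. ∎

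**Lemma A.2 (Growth).** *Suppose (S1) and (S2) hold and the sources emit at every firing. After $n^2$ rounds, every device with $D<\infty$ is live with rank $D$, and all others are blank.*

*Proof.* By (S2), a device with $D=\infty$ has no attached neighbour, so it is blank after one round.

For the others, put $t_j=1+j(j+5)/2$. We prove that after $t_j$ rounds each device with $D=j$ is live with rank $j$, and its stamp never decreases and strictly increases over any $j+1$ consecutive rounds. This holds for $j=0$.

Assume it for $j$, and let $D(\iota)=j+1$. Since $d\ge D$, the parents of $\iota$ are from then on exactly its neighbours at distance $j$. Their largest stamp never decreases, and it strictly increases over any $j+1$ consecutive rounds. After one more round, $\iota$ has rank $j+1$ and holds a past value of this maximum. From then on its stamp never decreases, and it strictly increases over any $j+2$ consecutive rounds.

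At such an increase $\iota$ becomes live by rule 3, and the same rule keeps it live. This takes at most $j+3=t_{j+1}-t_j$ rounds in all. Finally, $t_{n-1}=(n^2+3n-2)/2\le n^2$. ∎

**Proof of Theorem 4.3.** Part (1) follows from the two lemmas, since $5n+n^2\le6n^2$.

For part (2), components evolve independently, so we may assume the network is strongly connected. The sources of $G$ are fixed. By Lemma A.1, after $5n$ rounds $G$ satisfies (S1) and (S2), whatever $H$ does. From then on the set $A$ of devices attached in $G$ only grows. If there is no source, $A$ is empty by (S2).

Suppose there is a source, and put $W=1+5n+2n^2$. We claim that $A$ cannot remain constant and different from $I$ for $W$ rounds. If it did, then after the first of these rounds the hungry devices would be exactly those outside $A$ with a neighbour in $A$. This set is fixed, and it is nonempty by strong connectivity.

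By Lemmas A.1 and A.2 applied to $H$, after $5n+n^2$ further rounds every device is attached in $H$ and remains so. All sources of $G$ therefore emit throughout the last $n^2$ rounds. Lemma A.2 applied to $G$ then gives $A=I$, a contradiction. Hence $A=I$ after at most $(n-1)W$ rounds.

We now have $A=I$ or, if there is no source, $A=\emptyset$. In the second case $G$ is blank after one more round. In both cases no device is hungry from then on, so $H$ has no sources. By Lemma A.1, after $5n$ rounds no device is attached in $H$. One round later $H$ is blank, and it stays blank.

The sources of $G$, if any, no longer emit. By induction on $j$, after $j+1$ further rounds every device at distance $j$ holds $(j,\bot,\mathsf{held})$. For $j>0$, its parents are its neighbours at distance $j-1$, none of which is live, and rule 4 applies because $j\le d<\infty$. So $n$ rounds suffice to reach the stated configuration, which is stable. The total is

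$$5n+(n-1)W+1+5n+1+n=2n^3+3n^2+7n+1\le13n^3.\qquad\blacksquare$$

## Appendix B. Proof of Theorem 5.1

For a judgement $\Delta;\Gamma\vdash e\Downarrow\Phi$, let $P(\Delta,\Gamma,e)$ be the system on $E[\Delta]$ in which device $\iota$ fires by evaluating $e$, with each variable $x$ bound to $\Gamma(x)(\iota)$.

We prove the following by induction on an admissible derivation with parameters $a$ and $g$. After $2a+13gn^3$ rounds, every evolution of $P(\Delta,\Gamma,e)$ is at a configuration that is determined by the derivation and has roots $\Phi$. The empty domain is trivial. Note that a round on $\Delta$ contains a round on each nonempty subset of $\Delta$.

The subtree of an operand $e_i$ is computed only from the corresponding old subtrees. These subtrees therefore evolve as $P(\Delta,\Gamma,e_i)$. By induction they become constant, with roots $\Phi_i$, and every later firing recomputes the same subtrees. We continue from that time.

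- **Variable, built-in or `nbr`.** The new tree depends only on the bindings and on the operand subtrees of the device and its neighbours. One more round fixes it, with the root prescribed by the global semantics.

- **Call `f(e1,...,ek)`.** After one more round no device holds $\bullet$, so every firing unfolds the call. The $(k+1)$-th subtrees then evolve as $P(\Delta,\bar x\mapsto\bar\Phi,\text{body of }\mathtt f)$, from some configuration. The induction hypothesis fixes them, and one more round fixes the whole trees.

- **`dist{e1}`.** The states in the second subtrees evolve as the quiet gradient on $E[\Delta]$, with the fixed set of sources given by $\Phi_1$. This network is recurrent by admissibility. Theorem 4.3(2) fixes those states within $13n^3$ rounds, and one more round fixes the whole trees.

- **`if (e1){e2}{e3}`.** After one more round, devices in $\Delta_3$ permanently hold $\bullet$ as their second subtree, and devices in $\Delta_2$ hold $\bullet$ as their third. Neighbours holding $\bullet$ have no effect. So the second subtrees on $\Delta_2$ evolve as $P(\Delta_2,\Gamma,e_2)$, and the third subtrees on $\Delta_3$ evolve as $P(\Delta_3,\Gamma,e_3)$, with $\Gamma$ restricted accordingly. The induction hypothesis fixes both, and one more round fixes the whole trees.

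Each rule instance adds at most two rounds to those of its premises, and each `dist` adds $13n^3$ more. The configuration reached persists under every continuation of the evolution, so it is stable. Taking the body of `main` proves part (1).

For part (2), use Theorem 4.3(1) in the `dist` case, which needs no recurrence, and compare trees up to their stamps. The induction is otherwise unchanged, because the enclosing expression uses only the estimate of a gradient. ∎

## Appendix C. Proof of Lemma 6.1 and Theorems 6.2 and 6.3

The first lemma collects standard facts [Nor95, BV02b].

**Lemma C.1 (Codes).**

1. *Two shapes with at most $n$ nodes each are equivalent if their roots have the same view of depth $2n$.*
2. *From a shape $X$ one can compute an equivalent shape, its code, so that equivalent shapes have equal codes. The code has no more nodes than $X$, and each of its nodes has a path to the root. The code of a device in a recurrent network is strongly connected.*
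3. *From a code $B$ one can compute a network with a device whose code is $B$. If $B$ is strongly connected, the network can be taken to be strongly connected.*

*Proof.* (1) Partition the $m$ nodes of a multigraph by their views of depth $k$. The partition at depth $k+1$ refines the one at depth $k$. Two nodes share a class at depth $k+1$ exactly when they have the same label and the same multiset of neighbouring classes at depth $k$. So once two successive partitions coincide, all later ones do, and this happens by depth $m-1$. Apply this to the disjoint union of the two shapes.

(2) Delete the nodes with no path to the root. Then merge equivalent nodes, which is effective by (1). Equivalent nodes have the same label and the same multiset of neighbouring equivalence classes. The quotient is therefore well defined, equivalent to $X$, and determined by the class of the root. If it has $m$ nodes, their views of depth $m$ are distinct; number the nodes in a fixed order of these views. In a recurrent network the deletion leaves one strongly connected component, whose quotient is strongly connected.

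(3) Let $\mu\ge1$ bound the multiplicities in $B$. Take devices $(b,i)$ with $0\le i<\mu$, labelled as $b$. Let $(b,i)$ read $(c,j)$ for each $j$ smaller than the multiplicity of $c$ in $\tau(b)$. By induction on depth, $(b,i)$ is equivalent to $b$.

If $B$ is strongly connected, keep only a minimal nonempty set of devices closed under taking neighbours. This set is strongly connected and its views are unchanged. Its projection to $B$ is nonempty and closed under taking neighbours, so it contains the root. ∎

**Proof of Lemma 6.1.** We maintain the invariant that, when `learn(k,s,m)` is evaluated on $\Delta$, the value $k$ is the same at all devices and

$$m(\iota)=\{\!\{\kappa(w):w\in\tau(\iota)\setminus\Delta\}\!\}\qquad(\iota\in\Delta).$$

It holds for the initial call. Under the invariant, the field $y=\kappa$ satisfies

$$y(\iota)=\mathtt{node}\big(\sigma(\iota),\ m(\iota)+\{\!\{y(w):w\in\tau(\iota)\cap\Delta\}\!\}\big)\tag{$*$}$$

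at every $\iota\in\Delta$.

*An accepted guess is correct.* Suppose `ok` is true at $\iota$. Then the guess $y$ satisfies $(*)$ on the set $U$ of devices with a path to $\iota$ in $E[\Delta]$. This set is closed under taking neighbours in $\Delta$. By induction on $j$, the codes $y(w)$ and $\kappa(w)$ have the same view of depth $j$ for every $w\in U$. Hence $y(\iota)=\kappa(\iota)$. It follows that `m'` satisfies the invariant on the domain of the recursive call.

*Every guess is accepted once $k\ge2n$.* By induction on $j$, the value of `grow(j,s,m)` at $\iota$ has the same view of depth $j$ as $\kappa(\iota)$. Every node of $\kappa(\iota)$ is within $n-1$ links of the root. So for $k\ge2n$, all labels and neighbour counts of $\kappa(\iota)$ occur in `grow(k,s,m)`, and $\kappa(\iota)$ is a candidate in `fold`.

The chosen code thus has at most $n$ nodes and agrees with $\kappa(\iota)$ at depth $2n$. By Lemma C.1 it equals $\kappa(\iota)$. Then $(*)$ holds throughout $\Delta$, and `ok` is true everywhere.

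*Cost and admissibility.* The values taken by $k$ are distinct powers of two smaller than $4n$. Each call of `learn` contributes $O(k)$ rule instances and one `dist`, which gives both bounds. On a recurrent network, `ok` is constant on each component. Every domain is therefore a union of components, and the derivation is admissible. ∎

**Proof of Theorem 6.2.** The implications (5)⇒(1) and (5)⇒(2) are immediate, and (4)⇒(2) is Theorem 5.1(1).

*(1)⇒(3).* In the synchronous evolution from the prescribed state, induction shows that the state of $\iota$ after $t$ steps is a function of $V_t(\iota)$. Equivalent devices thus have equal states at all times, and so equal final outputs. To compute $\varphi$, simulate until the configuration is stable.

*(2)⇒(3).* To compute $\varphi$, simulate round-robin firing until the configuration is stable.

For invariance we may use only sequential evolutions. Given a recurrent network $E$, form $\widehat E$ with devices $(\iota,i)$ for $i\in\{0,1\}$. Device $(\iota,i)$ has sensor $\sigma(\iota)$ and reads $(w,1-i)$ for each $w\in\tau(\iota)$. Going twice around a cycle of $E$ gives a closed walk in $\widehat E$, so $\widehat E$ is recurrent. Giving both copies of $\iota$ the state $F_E(\iota)$ produces a stable configuration, which by uniqueness is $F_{\widehat E}$.

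Start all devices of $\widehat E$ in one fixed state. In alternate phases, fire one by one all devices with $i=0$, then all devices with $i=1$. This evolution is fair and sequential. Devices with the same $i$ do not read each other, so the order within a phase is irrelevant. By induction, the state of $(\iota,i)$ after $t$ phases depends only on $i$, $t$ and $V_t(\iota)$.

For large $t$ this state is $F_E(\iota)$. Hence equivalent devices, in the same network or in different ones, have equal stable states and equal outputs.

*(3)⇒(4) and (3)⇒(5).* Define a built-in $b_\varphi$ as follows. On a strongly connected code, it constructs a strongly connected network by Lemma C.1(3) and applies $\varphi$ to the device with that code. On any other value it returns `false`. It is total and computable, and view-invariance gives $b_\varphi(\kappa(\iota))=\varphi(E,\iota)$ on recurrent networks.

By Lemma 6.1, the program whose `main(s)` applies $b_\varphi$ to `learn(1,s,∅)` satisfies (4). By Theorem 5.1(1), its compiled protocol satisfies (5). ∎

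**Proof of Theorem 6.3.** Given a computable view-invariant behaviour, define $b_\varphi$ on all codes by Lemma C.1(3) and use the same program. Lemma 6.1 and Theorem 5.1(2) give the bound $O(n^2\log n)$.

Conversely, run the given protocol synchronously with all devices initially in one fixed state. Simulating $T(n)$ steps computes the behaviour. Equivalent devices have equal states at all times, so the behaviour is view-invariant. ∎

## Appendix D. Proof of Proposition 7.1

In each case, suppose such a protocol has reachability as its limit. Let $R$ be the ring of two devices with no source.

(1) Consider the path $\iota_0\to\cdots\to\iota_j$ whose only source is $\iota_0$. Let $q_j$ be the stable state of its last device, which has output true. A stable configuration of a path restricts to a stable configuration of each prefix, so $\iota_j$ also holds $q_j$ in all longer paths.

A non-source whose only neighbour stays in state $q_j$ reaches $q_{j+1}$ from any state. To see this, run the path ending at $\iota_{j+1}$ with its prefix already stable.

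On $R$, put the first device in state $q_0$. Fire the second until it holds $q_1$, then the first until it holds $q_2$, and so on, firing at least once in each turn. This evolution is fair and sequential, and a true output occurs at arbitrarily late times. But the stable outputs on $R$ are false, a contradiction.

(2) Let $f(q)$ be the state computed by a non-source whose only neighbour holds $q$. By symmetry and uniqueness, both devices of $R$ have the same stable state $z$, which has output false. Firing them alternately shows that for every $q$ there is $k\ge1$ with $f^k(q)=z$.

Let $q$ be the state computed by a source whose only neighbour holds $z$, and choose $k$ accordingly. Form a ring with one source in state $q$, followed by $k$ non-sources in states $f(q),\dots,f^k(q)=z$. This configuration is stable. Its last device is reachable from the source but outputs false, a contradiction.

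(3) Take a ring with one source $\iota_0$ and more non-sources $\iota_1,\iota_2,\dots$ than there are states. In its stable configuration, two non-sources $\iota_i$ and $\iota_j$ with $i<j$ hold the same state. Close two copies of the segment $\iota_{i+1},\dots,\iota_j$ into a ring, keeping their states. Each device reads the same state as before, so the configuration is stable. It has no source but its outputs are true, a contradiction. ∎
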